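\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\swapnumbers

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\def\G{\Gamma}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\MT{\mathrm{MT}}
\def\dR{\mathrm{dR}}
\def\Cy{\mathcal{C}y}
\def\Imot{I^{\mathfrak m}}
\def\bw{\mathbf{w}}
\def\bh{\mathbf{h}}
\def\bc{\mathbf{c}}
\def\by{\mathbf{y}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

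\title{Substitution and periods on graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Forcey and M. Ronco showed that the faces of graph associahedra form a free object under the substitution of tubings. The graph associahedron of a connected graph $\G$ is also the non-negative part of a smooth affine variety $M_\G$, which contains a hyperplane arrangement complement $U_\G$. For linear graphs these are F. Brown's dihedral moduli spaces and the moduli spaces of genus zero curves.

We prove that the homology of the spaces $U_\G$ is freely generated under substitution by the homology of the spaces $M_\G$. The cohomology of $M_\G$ is pure for every graph, and we give an explicit integral basis of it.

Our main result concerns the periods of these varieties. Those of associahedra are multiple zeta values, and they generate the category of mixed Tate motives over $\Z$. We prove that the Tannakian category generated by the motivic periods of cyclohedra contains the motives of all multiple polylogarithms at rational points. By a recent theorem of A. Kupers, D. Rudenko and I. Sierra, it is therefore the whole category of mixed Tate motives over $\Q$.
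\end{abstract}
\maketitle

\section*{Introduction}

Stasheff's associahedra form a non-symmetric operad, and this operad has an algebraic model. In \cite{Br1}, F. Brown realized the associahedra as the non-negative parts of smooth affine varieties $M_{0,n}^\delta$, which partially compactify the moduli spaces $M_{0,n}$. The model has two remarkable properties. The first is algebraic. J. Alm and D. Petersen \cite{AP}, and independently C. Dupont and B. Vallette \cite{DV}, proved that the cohomology of $M_{0,n}^\delta$ is pure, and that its dual freely generates E. Getzler's gravity operad \cite{Ge} as a non-symmetric operad. The second is arithmetic. F. Brown proved that the integrals over associahedra are linear combinations of multiple zeta values \cite{Br1}, and that motivic multiple zeta values generate the category $\MT(\Z)$ of mixed Tate motives over the integers \cite{Br2}.

M. Carr and S. Devadoss \cite{CD} attached to every connected graph $\G$ a polytope $\mathcal K\G$, whose faces are the tubings of $\G$. S. Forcey and M. Ronco \cite{FR} introduced the substitution of tubings, which extends the compositions of non-symmetric operads and of permutads, and they described the faces of all graph associahedra as a free object. V. Dotsenko, A. Keilthy and D. Lyskov \cite{DKL} developed a closely related notion under the name of reconnectad, and applied it to the toric varieties of graph associahedra.

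The toric varieties do not specialize to moduli spaces of curves, and they have no interesting periods. We work instead with the complement $U_\G$ of the hyperplanes $\sum_{v\in t}x_v=0$, where $t$ runs over the tubes of $\G$, and with a partial compactification $M_\G$ whose non-negative part is $\mathcal K\G$. These spaces have appeared in the work of J. Morton on conditional probabilities \cite{Mo}, of S. He, Z. Li, P. Raman and C. Zhang on string integrals \cite{HLRZ}, and of M. Cuntz and L. K\"uhne on free arrangements \cite{CK}.
\begin{enumerate}
\item For the linear graph $L_n$, we have $U_\G=M_{0,n+2}$ and $M_\G=M_{0,n+2}^\delta$.
\item For the cycle $\Cy_n$, the polytope is the cyclohedron and $U_\G$ is the complement of the Shi arrangement. It is the cluster configuration space of type $B$ of N. Arkani-Hamed, S. He and T. Lam \cite{AHL}.
\item For the complete graph $K_n$, the polytope is the permutohedron and $U_\G$ is the complement of the resonance arrangement.
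\end{enumerate}

We ask what becomes of the two properties of Brown's spaces for an arbitrary graph. The algebraic one holds without change, and over the integers. The homology of the spaces $U_\G$ is free under substitution, the cohomology of $M_\G$ is pure, and the latter has a basis indexed by the no-broken-circuit sets in which every tube is incompatible with another one (Theorems \ref{th:pure} and \ref{th:free}). The idea of a basis of forms which factors along non-crossed chords comes from \cite{AP}. Our proof is short, and it is new also for linear graphs.

The arithmetic property changes completely. The \emph{periods of $\G$} are the convergent integrals
\begin{equation}\label{eq:period}
\int_{x_v>0,\ \sum x_v=1}\ \frac{f(x)\,dx}{\prod_{t}\bigl(\sum_{v\in t}x_v\bigr)^{a_t}},
\end{equation}
where $f$ is a polynomial over $\Q$ and the $a_t$ are integers. Our main result, Theorem \ref{th:main}, states that \emph{the Galois group of the category $\MT(\Q)$ of all mixed Tate motives over $\Q$ acts faithfully on the motivic periods of cyclohedra}. Closing the path into a cycle thus leads from $\MT(\Z)$ to $\MT(\Q)$. The same conclusion holds for permutohedra, and for every family of graphs of unbounded degree. This happens although the periods of all graphs together generate a graded algebra which is finite dimensional in each degree and contains no motivic logarithm.

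L. K\"uhne \cite{Ku} proved that every rational arrangement is a minor of a resonance arrangement. That result concerns flats which do not meet the positive simplex, whereas in \eqref{eq:period} the domain is fixed. In the opposite direction to ours, R. Tosi \cite{To} gave a criterion for the periods of an arrangement to be expressible by multiple polylogarithms.

In the first section we construct $M_\G$ and its substitution maps. Section 2 contains the freeness and purity theorems. In Section 3 we define the motivic periods of a graph and compare them with iterated integrals. In Section 4 we construct a family of periods of cyclohedra, and we extract every multiple polylogarithm at rational points from its Galois conjugates.

The passage from multiple polylogarithms to the whole of $\MT(\Q)$ uses the recent preprint \cite{KRS} of A. Kupers, D. Rudenko and I. Sierra. It enters only in the second part of Theorem \ref{th:main} and in Corollary \ref{cor:families}.

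\section{Preliminaries on graph associahedra}

\subsection{Graphs and tubings}

All graphs are finite, simple and connected. We write $V$ for the set of nodes of $\G$ and $n$ for its cardinality. We follow the terminology of \cite{CD} and \cite{FR}.

\begin{definition}
A \emph{tube} is a non-empty set $t\subseteq V$ whose induced graph $\G_t$ is connected. It is \emph{proper} if $t\neq V$. Two tubes are \emph{far apart} if their union is not a tube, and they are \emph{compatible} if they are nested or far apart. A \emph{tubing} is a set of pairwise compatible tubes which contains $V$.

For a proper tube $t$, the \emph{reconnected complement} $\G_t^*$ is obtained from $\G$ by joining any two neighbours of $t$ and then deleting $t$.
\end{definition}

\begin{notation}
Let $T$ be a tubing and $t\in T$. We denote by $\G_{T,t}$ the iterated reconnected complement of $\G_t$ by the maximal tubes of $T$ strictly contained in $t$. The face of $\mathcal K\G$ indexed by $T$ is $\prod_{t\in T}\mathcal K\G_{T,t}$.
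\end{notation}

\begin{remark}\label{rem:outer}
Fix a proper tube $t$. A tube $s\neq t$ compatible with $t$ is called \emph{inner} if $s\subsetneq t$, and \emph{outer} otherwise. We use the following facts, which underlie the description of the facets in \cite{CD}.
\begin{enumerate}
\item The inner tubes are the proper tubes of $\G_t$. The map $s\mapsto s\setminus t$ is a bijection from the outer tubes to the tubes of $\G_t^*$, which preserves and reflects inclusion and compatibility. Every inner tube is compatible with every outer tube.
\item For any tube $s\not\subseteq t$, put $\hat s=s$ if $s$ and $t$ are far apart, and $\hat s=s\cup t$ otherwise. Then $\hat s$ is outer and $\hat s\setminus t=s\setminus t$. An outer tube $r$ contains $s$ if, and only if, $r\setminus t$ contains $s\setminus t$.
\end{enumerate}
\end{remark}

\subsection{Affine models of graph associahedra}

The varieties below are defined over $\Q$. For $s\subseteq V$, we write $x(s)=\sum_{v\in s}x_v$.

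\begin{definition}
Let $U_\G\subseteq\mathbb P^{n-1}$ be the open set where $x(t)\neq0$ for every tube $t$. Let $M_\G$ be the affine scheme with coordinates $p(v|t)$, for $t$ a tube and $v\in t$, defined by
\begin{equation}\label{eq:cond}
p(t|t)=1,\qquad p(v|r)=p(v|t)\,p(t|r)\quad\text{for } v\in t\subseteq r,
\end{equation}
where $p(t|r)=\sum_{v\in t}p(v|r)$.
\end{definition}

These are the rules of conditional probability. The formulas $p(v|t)=x_v/x(t)$ identify $U_\G$ with the open subset of $M_\G$ where no $p(v|V)$ vanishes. The real points of $M_\G$ with non-negative coordinates form a compact set, which the moment map identifies with $\mathcal K\G$ (see \cite{Mo}). Its interior is the open simplex $\Delta_\G=\{x_v>0,\ x(V)=1\}$.

\begin{definition}
For a proper tube $t$, the \emph{substitution} $M_{\G_t}\times M_{\G_t^*}\to M_\G$ sends $(p',p'')$ to the point
\[
p(v|s)=\begin{cases}
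p'(v|s),&\text{for } s\subseteq t,\\
p''(v|s\setminus t),&\text{for } s\not\subseteq t\text{ and } v\notin t,\\
0,&\text{for } s\not\subseteq t\text{ and } v\in t.
\end{cases}
\]
\end{definition}

Let $D_t\subseteq M_\G$ be defined by $p(v|s)=0$ for all $s\not\subseteq t$ and $v\in s\cap t$. On $D_t$ we have $p(s|\hat s)=1$, and so $p(v|s)=p(v|\hat s)$. It follows that substitution is an isomorphism onto $D_t$. By Remark \ref{rem:outer}, it identifies $D_s\cap D_t$ with $D_s\times M_{\G_t^*}$ when $s$ is inner, and with $M_{\G_t}\times D_{s\setminus t}$ when $s$ is outer.

\begin{lemma}\label{lem:charts}
The scheme $M_\G$ is smooth and irreducible of dimension $n-1$. The complement $\partial M_\G$ of $U_\G$ is a simple normal crossing divisor with components $D_t$. Two components meet if, and only if, their tubes are compatible.
\end{lemma}

\begin{proof}
Let $T$ be a tubing with $n$ tubes. Each $t\in T$ has a unique node $v_t$ which lies in no smaller tube of $T$. Let $O_T\subseteq M_\G$ be the open set where $p(v_t|t)\neq0$ for all $t\in T$. These sets cover $M_\G$: at a given point we choose $v$ with $p(v|V)\neq0$, and we repeat the choice in each component of $V\setminus\{v\}$.

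Take a variable $z_t$ for each proper $t\in T$, and let $x_v$ be the product of the $z_t$ with $v\in t$. Given a tube $s$, let $t$ be the smallest tube of $T$ containing it. Then $v_t\in s$, and $F_s=x(s)/x_{v_t}$ is a polynomial in $z$ with constant term $1$. The formulas
\begin{equation}\label{eq:chart}
p(v|s)=(x_v/x_{v_t})/F_s
\end{equation}
define a morphism from $\{\prod_sF_s\neq0\}\subseteq\A^{n-1}$ to $O_T$.

To invert it, put $z_t=p(v_t|t^+)/p(v_{t^+}|t^+)$ on $O_T$, where $t^+$ is the smallest tube of $T$ strictly containing $t$. By \eqref{eq:cond} and induction on $|t|$, we get $p(v|t)=p(v_t|t)\,x_v/x_{v_t}$ for $v\in t\in T$. For $s$ and $t$ as above, this gives $p(s|t)=p(v_t|t)F_s$. The equation $p(v_t|t)=p(v_t|s)\,p(s|t)$ shows that $p(s|t)$ is invertible, and \eqref{eq:chart} follows from \eqref{eq:cond}.

In this chart, $U_\G$ is the set $\prod z_t\neq0$, and $D_t$ is the divisor $z_t=0$ for $t\in T$. If $s\notin T$, then $p(v_t|t)$ vanishes on $D_s$, where $t$ is the smallest tube of $T$ containing $s$. So $D_s$ does not meet $O_T$, which ends the proof.
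\end{proof}

The following functions generalize Brown's dihedral coordinates. They appear in \cite{HLRZ}, together with the properties stated in the next lemma.

\begin{definition}
Define rational functions $u_r$, indexed by the tubes of $\G$, by the triangular system
\begin{equation}\label{eq:u}
x(s)=\prod_{r\supseteq s}u_r,\qquad\text{for every tube } s.
\end{equation}
We have $u_V=x(V)$, and the remaining $u_r$ are invertible functions on $U_\G$.
\end{definition}

\begin{lemma}\label{lem:u}
For a proper tube $r$, the divisor of $u_r$ on $M_\G$ is $D_r$. For a proper tube $t\neq r$, the restriction of $u_r$ to $D_t$ is
\begin{enumerate}[(a)]
\item the function $u_r$ of $\G_t$, if $r$ is inner,
\item the function $u_{r\setminus t}$ of $\G_t^*$, if $r$ is outer,
\item the constant $1$, if $r$ and $t$ are not compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $x_v$ by $\varepsilon x_v$ for $v\in t$. In a chart $O_T$ with $t\in T$, this multiplies $z_t$ by $\varepsilon$. For generic $x$, the point tends to $(x|_t,x|_{V\setminus t})\in D_t$ as $\varepsilon\to0$. The leading term of $x(s)$ is $\varepsilon x(s)$ for $s\subseteq t$, and $x(s\setminus t)$ otherwise.

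For all tubes $r\neq t$, including $V$, let $\bar u_r$ be the function prescribed by (a), (b) or (c). Put $\bar u_t=\varepsilon x(t)/\prod_{r\supsetneq t}\bar u_r$. For $s\subseteq t$, the system \eqref{eq:u} for $\G_t$ gives $\prod_{r\supseteq s}\bar u_r=\varepsilon x(s)$. For $s\not\subseteq t$, Remark \ref{rem:outer} and the system \eqref{eq:u} for $\G_t^*$ give $\prod_{r\supseteq s}\bar u_r=x(s\setminus t)$. Since leading terms are multiplicative, $\bar u_r$ is the leading term of $u_r$. This gives both the orders of vanishing along $D_t$ and the restrictions.
\end{proof}

\section{Substitution on no-broken-circuit sets}

The usual basis of the cohomology of an arrangement depends on an order on its hyperplanes. We show that, when large tubes come first, this basis factors under substitution.

\subsection{Basic definitions}

\begin{definition}
A total order $<$ on the tubes of $\G$ is \emph{admissible} if $r\supsetneq s$ implies $r<s$. Fix such an order. We denote by $N(\G)$ the family of the sets $I$ of proper tubes such that
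\[
x(s)\notin\operatorname{span}\{x(r)\mid r\in I,\ r>s\},\qquad\text{for every tube } s.
\]
A tube $t\in I$ is \emph{uncrossed} in $I$ if it is compatible with all the tubes of $I$. The set $I$ is \emph{prime} if it has no uncrossed tube. In particular, the empty set is prime.
\end{definition}

The sets $I\cup\{V\}$, for $I\in N(\G)$, are the no-broken-circuit sets which contain the first hyperplane. Through Remark \ref{rem:outer}, an admissible order for $\G$ induces admissible orders for $\G_t$ and $\G_t^*$, and hence for all the graphs $\G_{T,t}$. We always use the induced orders.

\begin{lemma}\label{lem:factor}
Let $I$ be a set of proper tubes in which $t$ is uncrossed. Let $I'$ be the set of its inner tubes, and let $I''$ be the set of the tubes $r\setminus t$, for $r\in I$ outer. Then $I\in N(\G)$ if, and only if, $I'\in N(\G_t)$ and $I''\in N(\G_t^*)$.
\end{lemma}

\begin{proof}
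For an outer tube $r$, the difference $x(r)-x(r\setminus t)$ is $x(t)$ or $0$. It is $0$ whenever $r>t$, because the order is admissible.

Suppose that $I\in N(\G)$. It is clear that $I'\in N(\G_t)$. If $I''\notin N(\G_t^*)$, there is an outer tube $s$ with $x(s\setminus t)=\sum c_r\,x(r\setminus t)$, where the sum runs over the outer tubes $r\in I$ with $r>s$. Then $x(s)=\sum c_r\,x(r)+c\,x(t)$ for some $c$, and $c=0$ if $s>t$. Whether $s<t$ or $s>t$, this contradicts $I\in N(\G)$.

Conversely, suppose that $x(s)=\sum c_r\,x(r)$ for some tube $s$, where the sum runs over the tubes $r\in I$ with $r>s$. There are two cases.
\begin{enumerate}[(i)]
\item If $s\not\subseteq t$, set $x_v=0$ for $v\in t$. We obtain an expression of $x(\hat s\setminus t)$ in terms of the $x(r\setminus t)$, with $r\in I$ outer and $r>s\geq\hat s$. So $I''\notin N(\G_t^*)$.
\item If $s\subseteq t$, every $r$ in the sum satisfies $r>t$, and hence is inner or far apart from $t$. Setting $x_v=0$ for $v\notin t$, we get that $I'\notin N(\G_t)$.\qedhere
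\end{enumerate}
\end{proof}

By Remark \ref{rem:outer}, the uncrossed tubes of $I$ other than $t$ correspond to the uncrossed tubes of $I'$ and of $I''$. Applying Lemma \ref{lem:factor} repeatedly, we get the following result.

\begin{proposition}\label{prop:factor}
The elements $I$ of $N(\G)$ are in bijection with the pairs formed by a tubing $T$ of $\G$ and a family of prime sets $I_t\in N(\G_{T,t})$, for $t\in T$. The proper tubes of $T$ are the uncrossed tubes of $I$, and $|I|=|T|-1+\sum_t|I_t|$.
\end{proposition}

\subsection{Freeness and purity}

In this subsection, homology and cohomology are those of the complex points, with integer coefficients.

\begin{notation}
For a proper tube $t$, put $\eta_t=\frac1{2\pi i}\dlog u_t$. For a set $I$ of proper tubes, $\eta_I$ denotes the product of the $\eta_t$, $t\in I$, in increasing order. We denote by $\Res_t:H^k(U_\G)\to H^{k-1}(U_{\G_t}\times U_{\G_t^*})$ the residue along $D_t$.
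\end{notation}

\begin{proposition}\label{prop:basis}
The classes $\eta_I$, for $I\in N(\G)$, form a basis of $H^*(U_\G)$. Moreover,
\[
\Res_t\eta_I=\begin{cases}\pm\,\eta_{I'}\otimes\eta_{I''},&\text{if $t$ belongs to $I$ and is uncrossed in it},\\ 0,&\text{otherwise}.\end{cases}
\]
\end{proposition}

\begin{proof}
Put $\omega_t=\frac1{2\pi i}\dlog(x(t)/x(V))$, so that $\omega_V=0$. By the theorem of Brieskorn, Orlik and Solomon (see \cite{OT}), the products $\omega_I$, for $I\in N(\G)$, form a basis of $H^*(U_\G)$. Furthermore, each minimal family $r_0<\dots<r_k$ of tubes with linearly dependent forms gives a relation $\sum_j(-1)^j\omega_{r_0}\cdots\widehat{\omega_{r_j}}\cdots\omega_{r_k}=0$.

Define the height of a set of tubes as the sum of their positions in the order. By these relations, any $\omega_J$ with $J\notin N(\G)$ is an integral combination of basis elements of smaller height. By \eqref{eq:u}, $\eta_t-\omega_t$ is an integral combination of the $\omega_r$ with $r<t$. So $\eta_I-\omega_I$ is an integral combination of basis elements of height smaller than that of $I$, which proves the first assertion. The second one follows from Lemma \ref{lem:u}, since $\dlog 1=0$.
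\end{proof}

\begin{theorem}\label{th:pure}
For every connected graph $\G$, the restriction $H^*(M_\G)\to H^*(U_\G)$ is injective. Its image has as a basis the classes $\eta_I$, where $I\in N(\G)$ is prime. In particular, $H^k(M_\G)$ is torsion free and pure of Hodge type $(k,k)$.
\end{theorem}

\begin{proof}
For a set $\mathcal D$ of proper tubes, let $M_\G(\mathcal D)$ be the complement in $M_\G$ of the divisors $D_s$ with $s\notin\mathcal D$. We claim that restriction identifies $H^*(M_\G(\mathcal D))$ with the span of the $\eta_I$ such that $I\in N(\G)$ has no uncrossed tube in $\mathcal D$. We argue by induction on $n$, and then on $|\mathcal D|$. For $\mathcal D=\emptyset$, the claim is Proposition \ref{prop:basis}.

Choose $t\in\mathcal D$, and let $Z=D_t\cap M_\G(\mathcal D)$. Then $Z=M_{\G_t}(\mathcal D')\times M_{\G_t^*}(\mathcal D'')$, where $\mathcal D'$ and $\mathcal D''$ correspond to the inner and outer tubes of $\mathcal D$. Consider the Gysin sequence
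\[
\cdots\to H^k(M_\G(\mathcal D))\to H^k(M_\G(\mathcal D\setminus\{t\}))\xrightarrow{\ \Res_t\ }H^{k-1}(Z)\to\cdots .
\]
The inductive hypothesis and the K\"unneth formula provide bases of the last two groups. By Lemma \ref{lem:factor} and Proposition \ref{prop:basis}, the residue sends the basis elements in which $t$ is uncrossed bijectively, up to sign, onto the basis of $H^*(Z)$. It kills the other ones. So the residue is surjective in every degree and $H^*(M_\G(\mathcal D))$ is its kernel, which proves the claim.

The theorem is the case where $\mathcal D$ contains all the proper tubes, because $H^k(U_\G)$ is torsion free and of type $(k,k)$.
\end{proof}

For a tubing $T$, the transpose of the iterated residue along the proper tubes of $T$ is a map
\[
\gamma_T:\bigotimes_{t\in T}H_*(U_{\G_{T,t}})\longrightarrow H_*(U_\G)
\]
of degree $|T|-1$, defined up to a sign which depends on an ordering of $T$. These maps compose, up to sign, like the substitution of tubings. For linear graphs they are the compositions of the non-symmetric gravity operad.

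\begin{theorem}\label{th:free}
For each graph $\G$, choose a graded subgroup $P(\G)$ of $H_*(U_\G)$ which maps isomorphically onto $H_*(M_\G)$. Then the maps $\gamma_T$ define an isomorphism
\[
\bigoplus_{T}\ \bigotimes_{t\in T}P(\G_{T,t})\ \longrightarrow\ H_*(U_\G),
\]
where $T$ runs over the tubings of $\G$.
\end{theorem}

\begin{proof}
Let $(e_I)$ be the basis dual to $(\eta_I)$. By Theorem \ref{th:pure}, the map $H_*(U_\G)\to H_*(M_\G)$ is onto a free group, so that $P(\G)$ exists. Its kernel is spanned by the $e_I$ with $I$ not prime. If $t$ is uncrossed in $I$, Proposition \ref{prop:basis} gives $e_I=\pm\gamma_{\{V,t\}}(e_{I'}\otimes e_{I''})$. By induction on $n$, the map in the statement is surjective. Its source and target are free abelian groups, which have the same finite rank by Proposition \ref{prop:factor} and Theorem \ref{th:pure}.
\end{proof}

\begin{example}
Write $\pi(X)$ for the Poincar\'e polynomial of $X$. Theorem \ref{th:free} gives
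\[
\pi(U_\G)=\sum_Tq^{|T|-1}\prod_{t\in T}\pi(M_{\G_{T,t}}).
\]
For $L_3$, the only non-empty prime set is $\{\{1,2\},\{2,3\}\}$, and $\pi(M_{L_3})=1+q^2$. For $K_3$ we get $1+3q^2$. For $L_4$, $\Cy_4$ and $K_4$, the polynomials $\pi(M_\G)$ are
\[
1+5q^2+4q^3,\qquad 1+18q^2+28q^3,\qquad 1+30q^2+56q^3.
\]
\end{example}

\section{Periods of graph associahedra}

\subsection{Motivic periods}

We refer to \cite{Br3} and \cite{DG} for this subsection. Let $\mathcal H$ be the category whose objects are pairs $(E_B,E_{\dR})$ of finite dimensional rational vector spaces, with an isomorphism between their complexifications and with weight and Hodge filtrations defining a mixed Hodge structure. Its \emph{motivic periods} are the matrix coefficients $[E,e,c]$, with $e\in E_{\dR}$ and $c\in E_B^\vee$, modulo bilinearity and functoriality. They form an algebra, and the pairing of $e$ with $c$ defines a homomorphism $\operatorname{per}$ from this algebra to $\C$.

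The realization functor $\MT(\Q)\to\mathcal H$ is fully faithful, and its image is closed under subquotients \cite[2.14]{DG}. So the motivic periods of $\MT(\Q)$ form a subalgebra $\mathcal P$. The Galois group $\mathcal G=\mathbb G_m\ltimes\mathcal U$ of $\MT(\Q)$, for the de Rham realization, acts on $\mathcal P$ through the vector $e$. The group $\mathcal U$ is pro-unipotent, and $\mathbb G_m$ defines a grading, in which $F^d\cap W_{2d}$ has degree $d$.

\begin{definition}
Let $\Omega\subseteq\R^d$ be an open semialgebraic set, and let $\omega$ be a rational $d$-form which is absolutely integrable on $\Omega$, both defined over $\Q$. A \emph{model} is a smooth variety $Y$ birational to $\A^d$, together with a closed subset $\partial\neq Y$, such that:
\begin{enumerate}[(a)]
\item the form $\omega$ is regular on $Y$,
\item after the removal of a proper algebraic subset, $\Omega$ becomes a relatively compact subset of $Y(\R)$ whose boundary lies in $\partial$.
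\end{enumerate}
We put $[\Omega,\omega]=[H^d(Y,\partial),\omega,\Omega]$. Its period is $\int_\Omega\omega$.
\end{definition}

Models always exist (see \cite[Section 12.2]{HMS}). Indeed, take a smooth projective variety on which the boundary of $\Omega$ and the divisor of $\omega$ lie in a simple normal crossing divisor. Locally $\Omega$ is a union of orthants, and convergence forces its closure to avoid the poles of $\omega$.

\begin{lemma}\label{lem:calculus}
The element $[\Omega,\omega]$ does not depend on the model. It is linear in $\omega$, additive under subdivision of $\Omega$, multiplicative under products, and invariant under rational affine changes of variables, up to the sign given by the orientation.
\end{lemma}

\begin{proof}
By functoriality, enlarging $\partial$ does not change the motivic period. Given two models $Y_1$ and $Y_2$, let $Y$ be a resolution of the closure in $Y_1\times Y_2$ of the graph of the birational map between them. The set $\Omega$ is relatively compact in $Y(\R)$, and $\omega$ is regular on $Y$. After enlarging the closed subsets, functoriality for $Y\to Y_i$ shows that both motivic periods are equal to that of $Y$. The same construction gives a common model for two forms, and hence linearity. For the remaining properties we use a model of $\Omega$ with a larger $\partial$, the product of two models, and the same model, respectively.
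\end{proof}

\begin{lemma}\label{lem:stokes}
Let $Y$ be a smooth affine variety of dimension $d$, with a simple normal crossing divisor $\partial$. For each closed stratum $F$, including $Y$, choose regular forms of top degree which span $H^{\dim F}_{\dR}(F)$. The images of these forms under the iterated coboundary maps $H^{\dim F}_{\dR}(F,\partial F)\to H^d_{\dR}(Y,\partial)$ span $H^d_{\dR}(Y,\partial)$.
\end{lemma}

\begin{proof}
The kernel of $H^d(Y,\partial)\to H^d(Y)$ is the image of $H^{d-1}(\partial)$. The singular locus of $\partial$ is affine of dimension at most $d-2$, so its cohomology vanishes in degree $d-1$. Therefore the sum of the groups $H^{d-1}(F,\partial F)$, over the components $F$ of $\partial$, maps onto $H^{d-1}(\partial)$. We conclude by induction on $d$.
\end{proof}

\subsection{The algebra of periods}

\begin{definition}
We denote by $\mathcal Z(\G)$ the vector space of the motivic periods $[\Delta_\G,\omega]$, where $\omega$ is a form of top degree on $U_\G$ which is absolutely integrable on $\Delta_\G$. These are the motivic versions of the integrals \eqref{eq:period}.
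\end{definition}

In each chart $O_T$, the simplex $\Delta_\G$ is the positive orthant. So $\omega$ is absolutely integrable if, and only if, it is regular on $M_\G$, and then $(M_\G,\partial M_\G)$ is a model. All the open strata of $M_\G$ are arrangement complements, so that
\[
m(\G)=H^{n-1}(M_\G,\partial M_\G)
\]
is an object of $\MT(\Q)$. Since $M_\G$ is affine, every class in $m(\G)_{\dR}$ is represented by a regular form of top degree. It follows that $\mathcal Z(\G)$ is a subspace of $\mathcal P$ which is stable under $\mathcal G$.

\begin{remark}\label{rem:monotone}
The space $\mathcal Z(\G)$ grows when edges are added to $\G$. The coboundary maps show that it contains $1$, as well as $\mathcal Z(\G_t)\cdot\mathcal Z(\G_t^*)$ for every proper tube $t$.
\end{remark}

\begin{proposition}\label{prop:finite}
The subalgebra $\mathcal Z$ of $\mathcal P$ generated by all the spaces $\mathcal Z(\G)$ is generated by the elements
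\[
\zeta(\G,I)=\Bigl[\Delta_\G,\ \bigwedge_{t\in I}\dlog u_t\Bigr],\qquad I\in N(\G)\text{ prime},\quad |I|=n-1.
\]
It is graded, it is finite dimensional in each degree, and it is zero in degree one.
\end{proposition}

\begin{proof}
The closed strata of $M_\G$ are the products $\prod_{t\in T}M_{\G_{T,t}}$. By Theorem \ref{th:pure}, their top cohomology is spanned by products of the forms in the statement. So Lemma \ref{lem:stokes} shows that $\mathcal Z(\G)$ is spanned by products of elements $\zeta(\G_{T,t},I_t)$. The form defining $\zeta(\G,I)$ is logarithmic of degree $n-1$, and hence $\zeta(\G,I)$ is homogeneous of degree $n-1$. There are finitely many graphs with $n$ nodes, and no prime set has exactly one element.
\end{proof}

\subsection{Iterated integrals}

For a finite set $S\subset\Q$, P. Deligne and A. Goncharov \cite{DG} constructed the motivic fundamental groupoid of $\A^1\setminus S$, with rational base points and with tangential base points at the elements of $S$. We use the tangent vectors $\pm1$. The de Rham realization of its ring of functions has as a basis the words in the letters $S$, graded by length, and the letter $s$ stands for $d\tau/(\tau-s)$. A word $\bw=w_1\cdots w_N$ and a path from $a$ to $b$ define an element $\Imot(a;\bw;b)\in\mathcal P$, in which $w_1$ is integrated first. We extend this notation linearly in $\bw$, and we use the straight path unless stated otherwise.

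The next lemma is known to specialists. A version for framed motives, based on the same cubical coordinates, is in \cite{Go1}. We include a proof because we need the statement for motivic periods.

\begin{lemma}\label{lem:compare}
Suppose that the letters of $\bw$ lie in $\Q\setminus(0,1)$, that $w_1\neq0$ and that $w_N\neq1$. Then
\[
\Imot(0;\bw;1)=\bigl[\{0<\tau_1<\dots<\tau_N<1\},\ \omega_\bw\bigr],\qquad\text{where }\ \omega_\bw=\bigwedge_{i=1}^N\frac{d\tau_i}{\tau_i-w_i}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:calculus}, the right-hand side satisfies the same formulas as the left-hand side for the composition of paths at $1/2$ and for the reflection $\tau\mapsto1-\tau$. So it suffices to prove the analogous identity for the interval from $0$ to $b=1/2$, when $w_1\neq0$ and the letters lie in a finite set $S\ni0$ disjoint from $(0,b]$.

Put $\tau_i=b\,y_i\cdots y_N$. Let $Y_N$ be the open set of the points $y\in\A^N$ such that no $\tau_i$ lies in $S\setminus\{0\}$, and let $\partial$ be the union of its divisors $y_i=0$ and $y_i=1$. The Jacobian is $b\,\tau_2\cdots\tau_N$, so that $\omega_\bw$ is regular on $Y_N$. Thus $(Y_N,\partial)$ is a model, in which the domain is the unit cube. Let $E=H^N(Y_N,\partial)$.

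The divisor $y_N=0$ is an affine space, and its complement in $Y_N$ is isomorphic to $(\A^1\setminus S)\times Y_{N-1}$. The residue along it is surjective, since $d\tau_N/\tau_N$ has residue $1$. By the Gysin sequence and induction, $H^N_{\dR}(Y_N)$ has as a basis the forms $\omega_\bh$, where $\bh$ runs over the words of length $N$ which do not begin with $0$.

Each closed stratum of $(Y_N,\partial)$ has the form $\A^j\times Y_q$, and its top cohomology vanishes if $j>0$. By Lemma \ref{lem:stokes}, $E_{\dR}$ is spanned by classes $e(F,\bh)$, where $F\cong Y_q$ is a stratum and $\bh$ is a word of length $q$ which does not begin with $0$. As $\omega_\bh$ is logarithmic, $e(F,\bh)$ lies in $F^q\cap W_{2q}$.

Let $\gamma$ be a smooth path from $0$ to $b$ with $\gamma'(0)=1$, which avoids $S$ except at its origin. Write $\gamma(s)=s\,g(s)$, so that $g$ does not vanish. For $\xi\in[0,1]^N$, put $s_i=\xi_i\cdots\xi_N$ and $s_{N+1}=1$. The formulas $y_i=\xi_i\,g(s_i)/g(s_{i+1})$ define a cycle $C_\gamma$ in $Y_N(\C)$ relative to $\partial$, on which $\tau_i=\gamma(s_i)$. The pairing of $e(F,\bh)$ with $C_\gamma$ is the iterated integral of $\bh$ along $\gamma$, up to a sign independent of $\gamma$.

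Distinct words define linearly independent functions of $\gamma$. Hence $\varphi(e(F,\bh))=\pm\bh$ defines a linear map $\varphi$ from $E_{\dR}$ to the de Rham functions on the torsor of paths, and $\langle e,C_\gamma\rangle=\int_\gamma\varphi(e)$. This map preserves both filtrations. It also preserves the Betti structures, because the cycles $C_\gamma$ are rational. So $\varphi$ is a morphism in $\mathcal H$. It sends $\omega_\bw$ to $\bw$, and its transpose sends the straight path to the unit cube, which proves the identity.
\end{proof}

\begin{notation}\label{not:lambda}
Let $\sigma\in\Lie\mathcal U$ be homogeneous, lowering degrees by $k\geq1$. For $a,b\in\Q$ and a word $\bh$ of length $k$ with rational letters, we denote by $\lambda(b;\bh;a)$ the rational number $\sigma\Imot(b;\bh;a)$, which does not depend on the path. A. Goncharov's coproduct formula (\cite[Theorem 1.2]{Go2}, in the form used in \cite{Br2}) states that
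\begin{multline}\label{eq:gon}
\sigma\Imot(a_0;a_1\cdots a_N;a_{N+1})=\sum_{i=0}^{N-k}\lambda(a_i;a_{i+1}\cdots a_{i+k};a_{i+k+1})\\
\cdot\Imot(a_0;a_1\cdots a_i\,a_{i+k+1}\cdots a_N;a_{N+1}).
\end{multline}
The same formula describes the action of $\sigma$ on words. We use the following standard properties of $\lambda$ (see \cite{Go2}).
\begin{enumerate}[(i)]
\item We have $\lambda(a;\bh;a)=0$ and $\lambda(0;0^k;1)=0$.
\item The function $\lambda(b;-;a)$ vanishes on shuffle products of non-empty words.
\item For $k\geq2$, $\lambda$ is invariant when an invertible rational affine map is applied to all its arguments.
\item For $k=1$, $\lambda(b;h;a)=\ell(h-a)-\ell(h-b)$, where $\ell:\Q^\times\to\Q$ is a homomorphism, extended by $\ell(0)=0$.
\end{enumerate}
\end{notation}

\section{Cyclohedra and mixed Tate motives}

\subsection{A family of periods of cyclohedra}

Let the nodes of $\Cy_{N+1}$ be $0,\dots,N$, in cyclic order. Put $\tau_j=x_0+\dots+x_{j-1}$ and $\tau_0=0$. The simplex becomes $\{0<\tau_1<\dots<\tau_N<1\}$. For $0\leq i<j\leq N$, both
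\begin{equation}\label{eq:shi}
\tau_j-\tau_i\qquad\text{and}\qquad 1-(\tau_j-\tau_i)
\end{equation}
are of the form $x(t)$ for a tube $t$. Only the constants $0$ and $1$ occur here. Larger integers arise from the classical identity
\begin{equation}\label{eq:shuffle}
\frac1{\alpha_1\cdots\alpha_c}=\sum_{\rho\in\Sigma_c}\frac1{\alpha_{\rho(1)}\,(\alpha_{\rho(1)}+\alpha_{\rho(2)})\cdots(\alpha_{\rho(1)}+\dots+\alpha_{\rho(c)})}.
\end{equation}

\begin{example}
Take $\alpha_i=1-x_i$ and $c\geq2$. Using partial sums as variables in each term, we get
\[
\int_{x_i>0,\ \sum x_i<1}\ \prod_{i=1}^c\frac{dx_i}{1-x_i}\ =\ c!\int_{0<\tau_1<\dots<\tau_c<1}\ \prod_{j=1}^c\frac{d\tau_j}{j-\tau_j}.
\]
So the iterated integral of the word $1\,2\cdots c$ is a period of $\Cy_{c+1}$.
\end{example}

We now assemble several such words by means of a labelled partially ordered set. Integrals of this kind, with labels $0$ and $1$, were introduced by S. Yamamoto \cite{Ya}.

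\begin{definition}\label{def:poset}
A \emph{run} of length $c$ is a chain whose elements are labelled $1,2,\dots,c$ from bottom to top. Let $\bc=c_1\cdots c_L$ be a non-empty word in positive integers, let $m$ be an integer larger than all the $c_j$, and let $K\geq0$. The poset $Q_K$ consists of:
\begin{enumerate}[(a)]
\item for each $1\leq j\leq L$, a run of length $c_j$, with top element $s_j$,
\item for each $1\leq j\leq L$, a run of length $m$, with top element $s_j'$,
\item a chain $z_1<\dots<z_K$ of elements labelled $0$.
\end{enumerate}
Its order is generated by these chains and by the relations $s_j'<s_j$ and $s_1<\dots<s_L<z_1$, the last relation being omitted when $K=0$. Each linear extension of $Q_0$ spells a word. We denote by $W(\bc,m)$ the sum of these words, with multiplicities.
\end{definition}

\begin{proposition}\label{prop:cyclo}
For $K\geq1$ and $N=|Q_K|$, the element $\Imot(0;W(\bc,m)\,0^K;1)$ belongs to $\mathcal Z(\Cy_{N+1})$.
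\end{proposition}

\begin{proof}
Let $\Omega$ be the open polytope of the strictly increasing maps $y:Q_K\to(0,1)$. Let $\omega$ be the product of the standard volume form and of the factors $1/|y_q-l_q|$, where $l_q$ is the label of $q$. The linear extensions of $Q_K$ subdivide $\Omega$ into simplices. Each one spells a word which begins with $1$ and ends with $0$. By Lemmas \ref{lem:calculus} and \ref{lem:compare}, the element in the statement is $\pm[\Omega,\omega]$.

Consider one run, with coordinates $r_1<\dots<r_c$, and put $r_0=0$. Only its top element is involved in the relations with the rest of the poset. So the permutations of the increments $r_i-r_{i-1}$ are linear maps which preserve $\Omega$ and the volume. Apply \eqref{eq:shuffle} with $\alpha_i=1-(r_i-r_{i-1})$. Its $c!$ terms are the images of $\prod_i1/(i-r_i)$ under these permutations. By Lemma \ref{lem:calculus}, replacing
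\[
\prod_{i=1}^c\frac1{i-r_i}\qquad\text{by}\qquad\prod_{i=1}^c\frac1{1-(r_i-r_{i-1})}
\]
multiplies the motivic period by $c!$. All the integrands involved are positive on $\Omega$, and all the integrals converge.

We make this replacement in every run, and we subdivide $\Omega$ again by the linear extensions. On each simplex, every factor of the denominator is one of the forms \eqref{eq:shi}. So each simplex contributes an element of $\mathcal Z(\Cy_{N+1})$.
\end{proof}

\subsection{The Galois action}

\begin{proposition}\label{prop:key}
Let $\sigma$ be as in Notation \ref{not:lambda}. If $\sigma$ annihilates $\mathcal Z(\Cy_n)$ for all $n\geq3$, then $\lambda$ is identically zero.
\end{proposition}

\begin{proof}
Let $a,b$ be positive integers, and let $\bh=h_1\cdots h_k$ be a word in positive integers with
\begin{equation}\label{eq:ends}
h_1\neq a\qquad\text{and}\qquad h_k\neq b.
\end{equation}
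We first prove that $\lambda(b;\bh;a)=0$. Take $\bc=b\,\bh\,a$, so that $L=k+2$, and choose $m$ as in Definition \ref{def:poset}. The words of $W=W(\bc,m)$ have positive letters and a common length $N_0>k$.

\medskip
\emph{Step 1: an identity between words.} For a word $\bw$ of $W$, write $\bw\,0^{k+1}=a_1\cdots a_{N_0+k+1}$ and $a_0=0$. Put
\[
E(\bw)=\sum_{i=0}^{N_0}\lambda(a_i;a_{i+1}\cdots a_{i+k};a_{i+k+1})\ a_1\cdots a_i\,a_{i+k+1}\cdots a_{N_0+k+1},
\]
and let $E$ be the sum of the $E(\bw)$ over the words of $W$, with multiplicities. We claim that $E=0$.

Apply \eqref{eq:gon} to $\Imot(0;\bw\,0^{k+1+j};1)$, for $j\geq0$. The terms with $i>N_0$ have coefficient $\lambda(0;0^k;0)$ or $\lambda(0;0^k;1)$, and so they vanish. By Proposition \ref{prop:cyclo} and the hypothesis on $\sigma$, we get
\begin{equation}\label{eq:vanish}
\Imot(0;E\,0^j;1)=\sigma\Imot(0;W\,0^{k+1+j};1)=0,\qquad\text{for all } j\geq0.
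\end{equation}

Let $f(r)$ be the iterated integral of $E$ from $0$ to $r$, for $0\leq r\leq1$. Every word of $E$ begins with a positive letter and ends with $0$. So $f$ is continuous on $[0,1]$, and $f(r)=O(r)$ near $0$. Applying $\operatorname{per}$ to \eqref{eq:vanish}, with $j+1$ in place of $j$, we obtain
\[
\int_0^1f(r)\,(\log r)^j\,\frac{dr}r=0,\qquad\text{for all } j\geq0.
\]
The function $\int_0^1f(r)\,r^{s-1}dr$ is holomorphic for $\operatorname{Re}s>-1$, and all its derivatives vanish at $s=0$. So it is zero. Its values at the positive integers are the moments of $f$, and hence $f=0$. The iterated integrals of distinct words are linearly independent functions of $r$ (see \cite{Br1}), which proves that $E=0$.

\medskip
\emph{Step 2: one coefficient of $E$.} List the labels of the $2L$ runs, one run after another, omitting the top element of each run. Let $\by$ be the resulting word. All its letters are smaller than $m$. We compute the coefficient in $E$ of the word
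\[
\by\ m^L\ b\,a\ 0^{k+1}.
\]
Suppose that it is obtained from $\bw\,0^{k+1}$, with $\bw$ in $W$, by deleting a block of $k$ consecutive letters. The word $\bw\,0^{k+1}$ has exactly $L$ letters $m$, which are the labels of the $s_j'$, and exactly $k+1$ letters $0$. So the block contains neither $m$ nor $0$, and $\bw$ is obtained by inserting it in $\by\,m^L\,b\,a$.

In a linear extension, the $k+2$ elements $s_1<\dots<s_L$ all come after $s_1'$, and hence after the first letter $m$. Their labels are different from $m$. Therefore the block is inserted after the first $m$, and the letters of $\bw$ which follow the first $m$ and differ from $m$ spell $\bc$. There are two cases.
\begin{enumerate}[(i)]
\item The block lies between two letters $m$. Its coefficient is of the form $\lambda(m;-;m)$, which is zero.
\item The block lies after the last $m$. Then $\bw=\by\,m^L\,\bc$, and the deletion of the block from $\bc=b\,\bh\,a$ leaves $b\,a$. The three possible deletions leave $h_k\,a$, $b\,a$ and $b\,h_1$. By \eqref{eq:ends}, the block is $\bh$, and its coefficient is $\lambda(b;\bh;a)$.
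\end{enumerate}
So the required coefficient is $\mu\,\lambda(b;\bh;a)$, where $\mu$ is the multiplicity of $\by\,m^L\,\bc$ in $W$. We have $\mu>0$, since we may list first the runs without their tops, then the $s_j'$, and finally $s_1,\dots,s_L$. Hence $\lambda(b;\bh;a)=0$.

\medskip
\emph{Step 3: arbitrary rational arguments.} Suppose that $k=1$. For a prime number $p$, we have shown that $0=\lambda(p;p+1;1)=\ell(p)$. So $\ell=0$ and $\lambda=0$.

Suppose that $k\geq2$. Any finite set of rational numbers is sent to the positive integers by an invertible affine map. So $\lambda(b;\bh;a)=0$ for all rational arguments which satisfy \eqref{eq:ends}. We may assume that $a\neq b$. The shuffle algebra of words is then a polynomial algebra in the two letters $a$ and $b$, over the subalgebra spanned by the words which neither begin with $a$ nor end with $b$. This is the usual shuffle regularization. Thus every word of length $k$ is congruent, modulo shuffle products, to a combination of words satisfying \eqref{eq:ends}. Since $\lambda(b;-;a)$ vanishes on products, it is zero.
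\end{proof}

We use the following result, which is the case of $\Q$ of Goncharov's universality conjecture.

\begin{theorem}[{A. Kupers, D. Rudenko and I. Sierra \cite[Corollary B]{KRS}}]\label{th:KRS}
The class of any framed mixed Tate motive over $\Q$ is a rational linear combination of motivic multiple polylogarithms with arguments in $\Q$.
\end{theorem}

The classes of framed motives span the ring of functions on $\mathcal U$, and multiple polylogarithms are iterated integrals. So a homogeneous element $\sigma\in\Lie\mathcal U$ whose function $\lambda$ vanishes is itself zero.

\begin{theorem}\label{th:main}
Let $\mathcal N$ be the kernel of the action of $\mathcal G$ on $\sum_{n\geq3}\mathcal Z(\Cy_n)$.
\begin{enumerate}
\item The group $\mathcal N$ acts trivially on the motivic fundamental groupoid of $\A^1\setminus S$, for every finite set $S\subset\Q$.
\item The group $\mathcal N$ is trivial. In particular, the motives $m(\Cy_n)$ generate $\MT(\Q)$ as a Tannakian category.
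\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compare} and \eqref{eq:shi}, the elements $\Imot(0;1\,0;1)$ and $\Imot(0;1\,0\,0;1)$ belong to $\mathcal Z(\Cy_3)$ and $\mathcal Z(\Cy_4)$. Their periods are $-\zeta(2)$ and $-\zeta(3)$, so they are non-zero, and they have degrees $2$ and $3$. The group $\mathcal G$ acts on the quotient of degree $d$ of the weight filtration through the $d$-th power of a generating character of $\mathbb G_m$. So the image of $\mathcal N$ in $\mathbb G_m$ is trivial, and $\mathcal N\subseteq\mathcal U$.

As $\mathcal N$ is normal in $\mathcal G$, its Lie algebra is topologically spanned by homogeneous elements $\sigma$. By Proposition \ref{prop:key}, the function $\lambda$ of each of them is zero. Formula \eqref{eq:gon} shows that $\sigma$ acts trivially on all words, for all base points. Since $\mathcal N$ is pro-unipotent, this proves the first assertion.

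By Theorem \ref{th:KRS}, each such $\sigma$ is zero, so that $\mathcal N$ is trivial. Finally, $\mathcal Z(\Cy_n)$ is a quotient of the representation $m(\Cy_n)_{\dR}$. So $\mathcal G$ acts faithfully on these motives, which means that they generate $\MT(\Q)$.
\end{proof}

\begin{corollary}\label{cor:families}
Let $\mathcal F$ be a family of connected graphs which contain arbitrarily long cycles, or which have nodes of arbitrarily large degree. Then $\mathcal G$ acts faithfully on $\sum_{\G\in\mathcal F}\mathcal Z(\G)$. This applies to permutohedra and to stellohedra.
\end{corollary}

\begin{proof}
The reconnected complement of a node in $\Cy_{n+1}$ is $\Cy_n$, and the reconnected complement of a node of degree $n$ in any graph contains $K_n$. By Remark \ref{rem:monotone}, the sum in the statement contains all the spaces $\mathcal Z(\Cy_n)$.
\end{proof}

\begin{remark}
Theorem \ref{th:main} does not say that every period of $\MT(\Q)$ is a period of a graph. By Proposition \ref{prop:finite}, the algebra $\mathcal Z$ does not even contain the motivic logarithm of $2$. The missing periods appear as coefficients of the Galois action on $\mathcal Z$. We have not determined the dimensions of the homogeneous components of $\mathcal Z$.
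\end{remark}

\end{document}
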